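\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\renewcommand{\Re}{\operatorname{\mathsf{Re}}}
\renewcommand{\Im}{\operatorname{\mathsf{Im}}}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\title[Wave equation with measure damping]{Spectrum of the wave equation with measure damping on a non-compact graph}
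\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on a finite non-compact metric graph, damped by an arbitrary finite complex measure. The spectrum of the wave operator can fill the right half-plane only if the total damping equals the number of infinite edges and some atom equals the degree of its point. We find the exact asymptotics of the resolvent norm, which become a closed formula for a Dirac damping on a star. Every graph has only finitely many critical vertex couplings, and we list them when the lengths are non-resonant. We also characterise well-posedness and uniqueness for the evolution problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{wave}
u_{tt}-a\,u_t-u_{xx}=0
\end{equation}
on a metric graph $\G$ with finitely many edges, $N\geq1$ of which are half-lines. The damping $a$ is a finite complex measure. It dissipates energy where $\Re a$ is negative and supplies energy where $\Re a$ is positive.

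A Dirac damping on a bounded string was proposed in \cite{BRT} as a model for harmonics. Krej\v{c}i\v{r}\'ik and Royer \cite{KR} treated the star made of $N$ half-lines, with $a=\alpha\delta$ at the centre. They proved that the spectrum of the wave operator $\Wc$ is $i\R$, except for $\alpha=\pm N$, when it is a closed half-plane. For $\Re\alpha>0$, $\alpha\neq N$ and $\Re z>0$ they obtained
\begin{equation}\label{old}
\max\Big(\frac1{\Re z},\frac{c_0}{|z||\alpha-N|}\Big)\leq\nr{(\Wc-z)^{-1}}\leq\frac C{\Re z}\Big(1+\frac1{|\alpha-N|}\Big).
\end{equation}
The same critical values have since been found on an interval \cite{KL} and on a compact star \cite{Ku}, where they affect the spectral determinant and the completeness of the root vectors.

On the line, dampings of $L^1$ norm less than $2$ leave the spectrum unchanged \cite{KK}. Resolvent asymptotics for dampings that grow at infinity are given in \cite{Ar}, and energy decay under measure damping on compact manifolds is studied in \cite{CST}. The related Dirac operators with non-self-adjoint point interactions are analysed in \cite{HT} on the line and in \cite{HRT} on graphs. For dissipative problems in exterior domains, see \cite{Ma,CPR}.

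Our aim is to extend the main theorem of \cite{KR} to every such graph and every finite measure, and to make its resolvent estimate exact. The number $N$ turns out to play two roles, which coincide on a star. For the right half-plane to be filled, the limit $z\to0$ requires that $a(\G)$ be the number of half-lines, while the limit $\Re z\to+\infty$ requires that $a(\{x\})$ be the degree of some point $x$. In the second limit, the atoms alone determine the resolvent norm. As a consequence, \eqref{old} is replaced by the identity
\[
\nr{(\Wc-z)^{-1}}=\frac1{\Re z}\,\frac{N^2+|\alpha|^2}{|N^2-\alpha^2|}.
\]

We then ask which Dirac dampings at the vertices fill the half-plane. Whatever the lengths, there are finitely many. If the lengths avoid finitely many hyperplanes, they exist only on trees and correspond to the orientations of the edges. Two examples show that this description fails for resonant lengths. In that case we have an explicit finite system of polynomial equations, but no combinatorial list of its solutions.

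Finally, \eqref{wave} is governed by a semigroup if and only if no atom equals the degree of its point. For real vertex couplings on compact trees, this criterion is due to Alabau-Boussouira, Perrollaz and Rosier \cite{APR}. Matrix tests for hyperbolic systems with finitely many point conditions are given in \cite{JMZ,JW}. What is added here is the case of a general measure, together with the fact that global uniqueness fails exactly when the half-plane is filled.

The results are stated in Section~\ref{Sec.results}, and Section~\ref{Sec.general} reduces the problem to an integral operator. Sections~\ref{Sec.spectrum} to~\ref{Sec.evolution} deal in turn with the spectrum, the resolvent norm, the critical couplings and the evolution problem.

\section{The model and the main results}\label{Sec.results}

\subsection{The wave operator}
Let $\G$ be a connected metric graph with a finite set $V$ of vertices, a finite set $E$ of bounded edges of lengths $\ell_e>0$, and $N\geq1$ half-lines, called \emph{leads}. Multiple edges are allowed, and loops are removed by inserting a vertex. We write $\deg x$ for the degree of $x\in V$ and set $\deg x=2$ for $x\in\G\setminus V$. We put $\C_\pm=\{z\in\C:\pm\Re z>0\}$.

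Let $\dot H^1(\G)$ be the space of continuous functions whose derivative, taken on each edge, lies in $L^2(\G)$. Let $\tilde H^1(\G)$ be its quotient by the constants, and let $H^1(\G)=\dot H^1(\G)\cap L^2(\G)$. The energy space is
\[
\HH=\tilde H^1(\G)\times L^2(\G),\qquad\nr{(u,v)}^2=\nr{u'}^2_{L^2}+\nr v^2_{L^2}.
\]
We denote by $H^{-1}(\G)$ the dual of $H^1(\G)$, with the \emph{bilinear} pairing $\langle\cdot,\cdot\rangle$. Integration along a path going to infinity gives
\begin{equation}\label{sobolev}
\nr v_\infty^2\leq2\nr v_{L^2}\nr{v'}_{L^2},\qquad v\in H^1(\G),
\end{equation}
so finite measures belong to $H^{-1}(\G)$. For $p\in L^2(\G)$ we set $\langle\dv p,\varphi\rangle=-\int p\varphi'$, and $\Delta u=\dv u'$.

Throughout, $a$ is a finite complex Borel measure on $\G$. We define
\begin{gather*}
\Wc_a(u,v)=(v,\Delta u+av),\\
\Dom(\Wc_a)=\{(u,v)\in\tilde H^1(\G)\times H^1(\G):\Delta u+av\in L^2(\G)\}.
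\end{gather*}
For $(u,v)$ in this domain, $u'$ has bounded variation on bounded parts of the edges. At every $x\in\G$ the outgoing derivatives $u_j'(x)$ satisfy
\begin{equation}\label{robin}
\sum_{j=1}^{\deg x}u_j'(x)+a(\{x\})v(x)=0.
\end{equation}
Thus $\Wc_{\alpha\delta}$ on a star is the operator of \cite{KR}. The map $(u,v)\mapsto(u,-v)$ shows that $\Wc_{-a}$ is unitarily equivalent to $-\Wc_a$, so it is enough to describe the right half-plane.

\subsection{Spectral properties}
We call $a$ \emph{critical} if $\C_+\subset\sigma(\Wc_a)$.

\begin{theorem}\label{th:spectrum}
The operator $\Wc_a$ is closed and densely defined, and it has no residual spectrum.
\begin{enumerate}[\rm(i)]
\item We have $i\R\subset\sigma(\Wc_a)$. Zero is not an eigenvalue, and if $(u,v)$ is an eigenvector with eigenvalue in $i\R$, then $v$ vanishes on the leads.
\item If $a$ is not critical, then $\sigma(\Wc_a)\cap\C_+$ is a discrete subset of $\C_+$ made of eigenvalues of finite algebraic multiplicity.
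\item If $a$ is critical, then every $z\in\C_+$ is an eigenvalue of infinite algebraic multiplicity. Its geometric multiplicity is $1$ outside a discrete subset of $\C_+$. Moreover,
\begin{equation}\label{two}
a(\G)=N\qquad\text{and}\qquad a(\{x\})=\deg x\ \text{ for some }x\in\G.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, $a$ and $-a$ are never both critical, so the resolvent set is never empty. A damping without atoms is never critical.

We agree that the resolvent norm is $+\infty$ on the spectrum, and we set
\[
\kappa(a)=\sup\Big\{\frac{(\deg x)^2+|a(\{x\})|^2}{|(\deg x)^2-a(\{x\})^2|}\ :\ x\in\G,\ \Re a(\{x\})\geq0\Big\}\in[1,+\infty].
\]
This number is infinite if and only if $a(\{x\})=\deg x$ for some $x$.

\begin{theorem}\label{th:norm}
As $\Re z\to+\infty$ we have, uniformly in $\Im z$,
\[
\Re z\,\nr{(\Wc_a-z)^{-1}}\longrightarrow\kappa(a).
\]
\end{theorem}

\begin{corollary}\label{cor:star}
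Let $\G$ be the star with $N$ leads, and let $a=\alpha\delta$ be located at its centre. For all $\alpha\in\C$ and $z\in\C\setminus i\R$,
\[
|\Re z|\,\nr{(\Wc_a-z)^{-1}}=
\begin{cases}
\dfrac{N^2+|\alpha|^2}{|N^2-\alpha^2|}&\text{if }\Re\alpha\cdot\Re z\geq0,\\[2ex]
1&\text{if }\Re\alpha\cdot\Re z\leq0.
\end{cases}
\]
\end{corollary}

So for $\alpha\neq\pm N$ the pseudospectra on the star are explicit vertical strips. These statements contain \cite[Theorem~2.3]{KR}. Indeed, on the star all edges are leads, and the exceptional set of Theorem~\ref{th:spectrum}(iii) is invariant under dilations, hence empty.

\subsection{The critical couplings}
We say that $\alpha\in\C^V$ is a \emph{critical coupling} if $\sum_{x\in V}\alpha_x\delta_x$ is critical. Any finite combination of Dirac masses has this form once its support is included in $V$. The lengths are called \emph{non-resonant} if
\[
\sum_{e\in E}m_e\ell_e\neq0\qquad\text{for all }m\in\{0,\pm1,\pm2\}^E\setminus\{0\}.
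\]

\begin{theorem}\label{th:couplings}
Let $n$ be the number of vertices of $\G$.
\begin{enumerate}[\rm(i)]
\item For any lengths there are at most $n!$ critical couplings, and their entries are algebraic numbers.
\item Assume that the lengths are non-resonant. Then $\alpha$ is critical if and only if $\G$ is a tree and its edges can be oriented, with all leads pointing to infinity, in such a way that
\begin{equation}\label{orient}
\alpha_x=\#\{\text{edges leaving }x\}-\#\{\text{edges entering }x\},\qquad x\in V.
\end{equation}
There are then exactly $2^{n-1}$ critical couplings on a tree, and none on any other graph.
\item Non-resonance cannot be dropped from {\rm(ii)}. On $\R$, the damping
\[
\tfrac43\delta_0-2\delta_1+2\delta_2+\tfrac23\delta_3
\]
is critical. There is also a graph with cycles carrying a single critical Dirac mass that is not of the form \eqref{orient}.
\end{enumerate}
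\end{theorem}

The star is the case $n=1$, where \eqref{orient} reads $\alpha=N$. On a tree, orienting all edges away from a root gives $\alpha_x=\deg x-2$ at the other vertices. These are the couplings used for finite-time stabilisation in \cite{APR}. We do not claim that the bound $n!$ is optimal.

\subsection{The damped wave equation}
A \emph{solution} of \eqref{wave} on $\R_+$ is a function $U\in C^1(\R_+,\HH)$ with values in $\Dom(\Wc_a)$ such that $U'=\Wc_aU$.

\begin{theorem}\label{th:evolution}
\begin{enumerate}[\rm(i)]
\item The operator $\Wc_a$ generates a $C_0$-semigroup if and only if $a(\{x\})\neq\deg x$ for all $x\in\G$.
\item There is a non-zero solution on $\R_+$ with $U(0)=0$ if and only if $a$ is critical.
\end{enumerate}
\end{theorem}

On the star of \cite{KR}, generation and uniqueness fail together. In general they do not: for $2\delta_0+\delta_1$ on $\R$ there is no semigroup, but global solutions are unique, by \eqref{two}.

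\section{General properties of the wave operator}\label{Sec.general}

We write $R_a(z)=(z-\Wc_a)^{-1}$. As in \cite{KR}, we work with the Schur complement
\[
Q_a(z)=-\Delta-za+z^2\in\mathcal L(H^1(\G),H^{-1}(\G)).
\]
For $U=(u,v)$ and $\tilde U=(\tilde u,\tilde v)$ in $\HH$ we set $[U,\tilde U]=\int v\tilde v-\int u'\tilde u'$. This bilinear form identifies $\HH$ isometrically with its dual.

\begin{proposition}\label{prop:basic}
The operator $\Wc_a$ is closed. For $U,\tilde U\in\Dom(\Wc_a)$,
\begin{equation}\label{forms}
\Re\langle\Wc_aU,U\rangle_\HH=\int|v|^2\,d\Re a,\qquad[\Wc_aU,\tilde U]=[U,\Wc_a\tilde U].
\end{equation}
For $z\neq0$ and $F=(f,g)\in\HH$, the equation $(z-\Wc_a)U=F$ is equivalent to
\begin{equation}\label{schur}
v\in H^1(\G),\qquad Q_a(z)v=\Delta f+zg,\qquad u=(v+f)/z.
\end{equation}
In particular, $z\neq0$ is in the resolvent set if and only if $Q_a(z)$ is invertible.
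\end{proposition}

\begin{proof}
If $U_k$ and $\Wc_aU_k$ converge in $\HH$, then $v_k$ converges in $H^1(\G)$, so $\Delta u_k+av_k$ converges in $H^{-1}(\G)$ to the expected limit. Hence $\Wc_a$ is closed. The identities \eqref{forms} follow from $\int(\Delta u+av)\tilde v=-\int u'\tilde v'+\int v\tilde v\,da$. We obtain \eqref{schur} by eliminating $u$. For the last claim, note that every element of $H^{-1}(\G)$ has the form $-\Delta\varphi+\varphi$ with $\varphi\in H^1(\G)$, hence the form $\Delta f+zg$.
\end{proof}

For $z\in\C_+$ we have $\Re\big(\bar z\langle Q_0(z)v,\bar v\rangle\big)=\Re z\,(\nr{v'}^2+|z|^2\nr v^2)$. So $Q_0(z)$ is invertible by the Lax--Milgram theorem, and $\nr{R_0(z)}\leq1/\Re z$ by \eqref{forms}. Let $G_z(\cdot,y)=Q_0(z)^{-1}\delta_y$, which is a symmetric kernel. For $F=(f,g)\in\HH$ we put $v_z=Q_0(z)^{-1}(\Delta f+zg)$.

\begin{lemma}\label{lem:green}
\begin{enumerate}[\rm(i)]
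\item For $\lambda_0>0$, $zG_z(x,y)$ is bounded on $\{\Re z\geq\lambda_0\}\times\G^2$. As $\Re z\to+\infty$, it tends to $1/\deg x$ if $x=y$ and to $0$ otherwise.
\item For real $z>0$ we have $|zG_z(x,y)|\leq1$, and $zG_z(x,y)\to1/N$ as $z\to0^+$.
\item There is $c>0$ such that, for $F\in\HH$, $x\in\G$ and $\Re z\geq1$,
\[
|v_z(x)|^2+\int_\R|v_{z+is}(x)|^2\,ds\leq c\nr F^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\stepp We first recall the scattering formula for $G_z$ (see \cite{KS}). Consider vectors indexed by the ends of the edges, a lead having one end. For each $x\in\G$ fix an edge $e(x)$ containing it. Let $\iota_z(x)$ have the entry $e^{-zr}$ at each end of $e(x)$, where $r$ is the distance along the edge from $x$ to that end, and zero entries elsewhere. Let $\Lambda_z$ exchange the two ends of each bounded edge $e$ with the factor $e^{-z\ell_e}$, and vanish on the ends of the leads. Let $S$ be the block diagonal orthogonal matrix with entries $2/\deg x-\delta_{bb'}$ for ends $b,b'$ at the same vertex $x$. Then
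\begin{equation}\label{green}
2zG_z(x,y)=\mathbf 1_{e(x)=e(y)}\,e^{-z|x-y|}+\iota_z(x)^T(1-S\Lambda_z)^{-1}S\,\iota_z(y),
\end{equation}
where $|x-y|$ is measured along the edge. Indeed, let $y\notin V$ and consider
\[
x\mapsto\mathbf 1_{e(x)=e(y)}e^{-z|x-y|}+\iota_z(x)^Tc.
\]
Near an end $b$ this equals $c_be^{-zr}+\tilde c_be^{zr}$, with $\tilde c=\Lambda_zc+\iota_z(y)$. Continuity and the Kirchhoff condition amount to $c=S\tilde c$. This gives \eqref{green}, and the case $y\in V$ follows by continuity.

Since $\nr{\Lambda_z}\leq e^{-\Re z\min\ell_e}$, the bound in (i) follows. As $\Re z\to+\infty$, $\iota_z(x)$ tends to $0$ if $x\notin V$, and to the basis vector of an end at $x$ if $x\in V$. This gives the limit in (i).

\stepp Let $z>0$ and $w=zG_z(\cdot,y)$. By \eqref{sobolev},
\[
z\nr w_\infty^2\leq\nr{w'}^2+z^2\nr w^2=z\,\overline{w(y)}\leq z\nr w_\infty.
\]
So $\nr w_\infty\leq1$ and $\nr{w'}\leq\sqrt z$. Cut the leads at points $y_1,\dots,y_N$ so that $y$ is interior to the remaining compact part $\G_0$. Beyond $y_j$ we have $w=w(y_j)e^{-zr}$. Integrating $-\Delta w+z^2w=z\delta_y$ over $\G_0$ gives $\sum_jw(y_j)+z\int_{\G_0}w=1$. For fixed $x$ we have $w(x)-w(y_j)=O(\sqrt z)$, and (ii) follows.

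\stepp By symmetry of $Q_0(z)$,
\[
v_z(x)=\int_\G\big(zG_z(y,x)g(y)-\partial_yG_z(y,x)f'(y)\big)\,dy.
\]
By \eqref{green}, this is a sum of a bounded number of terms $c(z,x)\int_0^\infty e^{-zr}\phi(r)\,dr$. Here $c(z,x)$ is uniformly bounded for $\Re z\geq1$, and $\phi$ is the restriction of $g$ or $f'$ to a part of an edge, extended by zero and independent of $z$. The Cauchy--Schwarz inequality and Plancherel's theorem give (iii).
\end{proof}

Let $\KK=L^2(\G,|a|)$. For $z\in\C_+$, $h\in\KK$ and $F\in\HH$ we set $w=Q_0(z)^{-1}(ha)$ and
\[
K(z)h=zw\in\KK,\qquad B(z)h=(w,zw)\in\HH,\qquad C(z)F=v_z\in\KK.
\]
These bounded operators are holomorphic in $z$. Since $\langle\Delta f+zg,w\rangle=\langle Q_0(z)w,v_z\rangle$, we have
\begin{equation}\label{dual}
[B(z)h,F]=\int h\,C(z)F\,da.
\end{equation}
By Lemma~\ref{lem:green}(iii), $C(z)$ and therefore $B(z)$ are uniformly bounded for $\Re z\geq1$. The next statement is a Birman--Schwinger principle (compare \cite{KK,HRT}), supplemented by two limits.

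\begin{proposition}\label{prop:BS}
For $z\in\C_+$ the operator $K(z)$ is compact, and $B(z)$ maps $\ker(1-K(z))$ bijectively onto $\ker(\Wc_a-z)$. If these kernels are trivial, then $z$ is in the resolvent set and
\begin{equation}\label{resolvent}
R_a(z)=R_0(z)+B(z)(1-K(z))^{-1}C(z).
\end{equation}
Moreover, in norm, $K(z)\to K_0$ as $z\to0^+$ and $K(z)\to K_\infty$ as $\Re z\to+\infty$, where
\[
(K_0h)(x)=\frac1N\int h\,da,\qquad(K_\infty h)(x)=\frac{a(\{x\})}{\deg x}\,h(x).
\]
\end{proposition}

\begin{proof}
We have $(K(z)h)(x)=\int zG_z(x,y)h(y)\,da(y)$. The kernel is bounded and $|a|$ is finite, so $K(z)$ is a Hilbert--Schmidt operator. Both limits hold in the Hilbert--Schmidt norm, by Lemma~\ref{lem:green} and dominated convergence along any sequence.

The equation for $v$ in \eqref{schur} reads $v=v_z+zQ_0(z)^{-1}(va)$. Let $h$ be the class of $v$ in $\KK$. Then the solutions of $(z-\Wc_a)U=F$ are in bijection with those of $(1-K(z))h=C(z)F$, through $U=R_0(z)F+B(z)h$. We conclude with the Fredholm alternative.
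\end{proof}

\section{Spectrum of the wave operator}\label{Sec.spectrum}

In this section we prove Theorem~\ref{th:spectrum}. We use the analytic Fredholm theorem in a form that keeps track of bounds.

\begin{lemma}\label{lem:fredholm}
Let $K_*$ be compact and let $\Omega\subset\C_+$ be open and connected. Assume that $\nr{K(z)-K_*}\leq1/4$ on $\Omega$. Then $\dim\ker(1-K(z))$ has a constant value $m_0$ outside a discrete subset of $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $m_0=0$, there is a bounded holomorphic function $D\not\equiv0$ on $\Omega$ such that $D(1-K)^{-1}$ extends to a bounded holomorphic function. The principal parts of $(1-K)^{-1}$ have coefficients of finite rank.
\item If $m_0\geq1$, there is a bounded holomorphic $h:\Omega\to\KK$ with $h\not\equiv0$ and $Kh=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A_1:\C^m\to\KK$ and $A_2:\KK\to\C^m$ with $\nr{K_*-A_1A_2}\leq1/4$. Then $L=(1-K+A_1A_2)^{-1}$ and the matrix $T=1-A_2LA_1$ are bounded and holomorphic on $\Omega$. The map $LA_1$ is a bijection from $\ker T$ onto $\ker(1-K)$, with inverse $A_2$. When $T$ is invertible,
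\[
(1-K)^{-1}=L+LA_1T^{-1}A_2L.
\]
The rank of $T$ is maximal outside the zeros of some minor that is not identically zero. If the maximal rank is $m$, take $D=\det T$. Otherwise, Cramer's rule for that minor gives a vector $\xi\not\equiv0$ with $T\xi=0$, whose entries are polynomials in those of $T$. Take $h=LA_1\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
\stepp We apply Lemma~\ref{lem:fredholm} on a small disc around each $z_0\in\C_+$, with $K_*=K(z_0)$. Since $\C_+$ is connected, $m_0$ is the same for all these discs. If $m_0=0$, then \eqref{resolvent} shows that $R_a$ is meromorphic on $\C_+$ with residues of finite rank. Then $a$ is not critical and (ii) holds.

\stepp Assume that $m_0\geq1$. Near any $z_0\in\C_+$, the function $\Phi=Bh$ is holomorphic, is not identically zero, and satisfies $\Wc_a\Phi(z)=z\Phi(z)$. After dividing by a power of $z-z_0$, we may assume that $\Phi(z_0)\neq0$. As $\Wc_a$ is closed, the Taylor coefficients of $\Phi$ satisfy $(\Wc_a-z_0)\Phi_0=0$ and $(\Wc_a-z_0)\Phi_k=\Phi_{k-1}$ for $k\geq1$. This is an infinite Jordan chain, and $a$ is critical.

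For small $z>0$ we have $\nr{K(z)-K_0}<1$. Then $\ker(1-K(z))$ meets $\ker K_0$ trivially. Since $K_0$ has rank at most one, $m_0=1$.

The set of non-invertible operators is closed, so $1$ is an eigenvalue of both compact operators $K_0$ and $K_\infty$. This is exactly \eqref{two}, and (iii) is proved.

\stepp Let $s\in\R\setminus\{0\}$ and let $\chi\in C_0^\infty(]1,2[)$ be normalised in $L^2$. As in \cite{KR}, put $v_k(r)=k^{-1/2}e^{isr}\chi(r/k)$ on one lead and $v_k=0$ elsewhere. Then $\nr{v_k}_{L^2}=1$, while
\[
\nr{Q_0(is)v_k}_{L^2}\to0,\qquad\nr{av_k}_{H^{-1}}\leq|a|(\G)\nr{v_k}_\infty\to0.
\]
So $Q_a(is)$ is not invertible. The spectrum being closed, it contains $i\R$.

Suppose that $Q_a(is)v=0$. On a lead,
\[
v(r)=-i\int_{]r,\infty[}\sin(s(y-r))\,v(y)\,da(y),
\]
because the difference of the two sides solves $\varphi''+s^2\varphi=0$ and tends to zero at infinity. Thus $v=0$ on $[r,\infty[$ whenever $|a|(\{y>r:v(y)\neq0\})<1$. This holds for large $r$. If the support of $v$ in the lead had a largest point $r_0>0$, it would also hold for some $r<r_0$, which is absurd. So $v$ vanishes on the leads.

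If $\Wc_a(u,v)=0$, then $v=0$ and $\Delta u=0$, so $u$ is constant on each lead. Testing with a function equal to $\bar u$ on the bounded edges gives $u'=0$. This proves (i).

\stepp By (ii) and (iii), applied to $a$ and $-a$, the resolvent set contains some point $z_0$. The operator $R_a(z_0)$ is injective, and it is symmetric for $[\cdot,\cdot]$ by \eqref{forms}. So its range $\Dom(\Wc_a)$ is dense. Finally, suppose that $F\neq0$ and $[(\Wc_a-z)U,F]=0$ for all $U\in\Dom(\Wc_a)$. Writing $U=R_a(z_0)\tilde F$, we get $F=(z_0-z)R_a(z_0)F$, that is, $\Wc_aF=zF$. Hence there is no residual spectrum.
\end{proof}

\section{Norm of the resolvent}\label{Sec.norm}

In this section we prove Theorem~\ref{th:norm} and Corollary~\ref{cor:star}. We write $z=\lambda+is$ with $\lambda>0$, and we set
\[
\nu(z)=\inf_{U\in\Dom(\Wc_a)\setminus\{0\}}\frac{\nr{(\Wc_a-z)U}}{\nr U},\qquad
\gamma=\sup_{x\in\G}\frac{2\deg x\,\Re a(\{x\})}{(\deg x)^2+|a(\{x\})|^2}\in[0,1].
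\]
By Theorem~\ref{th:spectrum}, $\nu(z)=\nr{R_a(z)}^{-1}\leq\lambda$. If $\gamma>0$, the supremum is attained, since the atoms are summable. The identity $(d^2+|\alpha|^2)^2-(2d\Re\alpha)^2=|d^2-\alpha^2|^2$ gives $\kappa(a)^{-1}=\sqrt{1-\gamma^2}$. So Theorem~\ref{th:norm} follows from the next two propositions, in which the limits are uniform in $s$.

Both proofs use the first-order variables $(u',v)$, as in the Dirac reformulation of \cite[Section~7]{KR}. We denote by $\Sigma$ the matrix that exchanges the two coordinates of $\C^2$.

\begin{proposition}
We have $\liminf_{\lambda\to+\infty}\nu(z)/\lambda\geq\sqrt{1-\gamma^2}$.
\end{proposition}

\begin{proof}
Let $\e\in\,]0,1/4]$. Choose a finite set $X\supset V$ such that $|a|(I)\leq\e$ for every component $I$ of $\G\setminus X$. This is possible because every point has a punctured neighbourhood of small mass, and so does the end at infinity of each lead. Let $\ell_0\in\,]0,+\infty]$ be the least length of these intervals. Let $U=(u,v)\in\Dom(\Wc_a)$ and $F=(f,g)=(\Wc_a-is)U$. Put $Y=(u',v)$ and $|F|=(|f'|^2+|g|^2)^{1/2}$.

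\stepp On a component $I$ we have, in the sense of measures,
\[
dY=\big(is\Sigma Y+(g,f')\big)\,dr-(v,0)\,da.
\]
So $Z=e^{-isr\Sigma}Y$ satisfies $|Z|=|Y|$ and $|dZ|\leq|F|\,dr+|v|\,d|a|$. Together with $Z\in L^2$, this shows that $m_I=\sup_I|Y|^2$ is finite. By the product rule for functions of bounded variation,
\[
\operatorname{Var}_I|Y|^2\leq2\int_I|Y||F|+2\e m_I.
\]
We also have $\inf_I|Y|^2\leq|I|^{-1}\int_I|Y|^2$, with $|I|^{-1}=0$ for a half-line. Set
\[
J_I=2\int_I|Y||F|+2|I|^{-1}\int_I|Y|^2.
\]
Then $m_I\leq J_I+2\e m_I$, so $m_I\leq2J_I$. The sum of the limits of $|Y|^2$ at the finite endpoints of $I$ is at most
\[
2\inf_I|Y|^2+\operatorname{Var}_I|Y|^2\leq(1+4\e)J_I.
\]

\stepp Let $x\in X$, $d=\deg x$ and $\alpha=a(\{x\})$. By \eqref{robin} and the Cauchy--Schwarz inequality, the $d$ limits $Y_j(x)$ satisfy $\sum_j|Y_j(x)|^2\geq(d+|\alpha|^2/d)|v(x)|^2$. Hence
\[
\Re\alpha\,|v(x)|^2\leq\frac\gamma2\sum_j|Y_j(x)|^2.
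\]
Since $\int_I|v|^2d|a|\leq2\e J_I$, we deduce from \eqref{forms}, with $\gamma_\e=\gamma+8\e$, that
\[
\Re\langle\Wc_aU,U\rangle_\HH\leq\Big(\frac\gamma2(1+4\e)+2\e\Big)\sum_IJ_I\leq\gamma_\e\big(\nr U\nr F+\ell_0^{-1}\nr U^2\big).
\]
Therefore
\begin{align*}
\nr{(\Wc_a-z)U}^2&=\nr F^2+\lambda^2\nr U^2-2\lambda\Re\langle\Wc_aU,U\rangle_\HH\\
&\geq\lambda^2\Big(1-\gamma_\e^2-\frac{2\gamma_\e}{\lambda\ell_0}\Big)\nr U^2.
\end{align*}
It remains to let $\lambda\to+\infty$ and then $\e\to0$.
\end{proof}

\begin{proposition}
We have $\limsup_{\lambda\to+\infty}\nu(z)/\lambda\leq\sqrt{1-\gamma^2}$.
\end{proposition}

\begin{proof}
Since $\nu(z)\leq\lambda$, we may assume that $\gamma>0$.

\stepp We first remove the constraint that the first component be a derivative. Let $p\in L^2(\G)$ and $v\in H^1(\G)$ satisfy $\dv p+av\in L^2(\G)$. Write $p=u'+q$, with $q$ orthogonal to all derivatives of functions in $\dot H^1(\G)$. Then $\dv q=0$ and $U=(u,v)\in\Dom(\Wc_a)$. As $|z|\geq\nu(z)$,
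\begin{equation}\label{nograd}
\begin{aligned}
\nr{v'-zp}^2+\nr{\dv p+av-zv}^2&=\nr{(\Wc_a-z)U}^2+|z|^2\nr q^2\\
&\geq\nu(z)^2\big(\nr p^2+\nr v^2\big).
\end{aligned}
\end{equation}

\stepp Let $x_0$ be a point where $\gamma$ is attained. Put $d=\deg x_0$, $\beta=a(\{x_0\})/d$ and $Y_0=(-\beta,1)$. Then $\gamma|Y_0|^2=2\Re\beta$, which gives
\begin{equation}\label{algebra}
|(1+\gamma\Sigma)Y_0|^2=(1+\gamma^2)|Y_0|^2-4\gamma\Re\beta=(1-\gamma^2)|Y_0|^2.
\end{equation}
Let $\e\in\,]0,1/4]$. Choose $\ell>0$ so that the closed ball of radius $\ell$ around $x_0$ consists of $d$ segments, each of $|a|$-measure at most $\e$ once $x_0$ is removed. On each segment, parametrised by the distance $r$ to $x_0$, the equation
\[
\tilde Y(r)=e^{isr\Sigma}Y_0-\int_{]0,r]}e^{is(r-y)\Sigma}(\tilde v(y),0)\,da(y),\qquad\tilde Y=(\tilde p,\tilde v),
\]
has a unique bounded solution by the contraction principle. It satisfies
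\[
|\tilde Y-e^{isr\Sigma}Y_0|\leq2\e|Y_0|,\qquad\tilde v'=is\tilde p,\qquad\tilde p'+a\tilde v=is\tilde v.
\]

Let $\eta(r)=e^{-\gamma\lambda r}-e^{-\gamma\lambda\ell}$. Set $(p,v)=\eta\tilde Y$ on the ball and $(p,v)=0$ outside. Then $v\in H^1(\G)$, and the choice of $\beta$ cancels the Dirac mass of $\dv p+av$ at $x_0$. On each segment,
\begin{align*}
(v'-zp,\ \dv p+av-zv)&=\eta'\Sigma\tilde Y-\lambda\eta\tilde Y\\
&=-\lambda e^{-\gamma\lambda r}(1+\gamma\Sigma)\tilde Y+\lambda e^{-\gamma\lambda\ell}\tilde Y.
\end{align*}
The matrix $e^{isr\Sigma}$ is unitary and commutes with $\Sigma$. So \eqref{algebra} gives
\[
|(1+\gamma\Sigma)\tilde Y|\leq\big(\sqrt{1-\gamma^2}+4\e\big)|Y_0|,\qquad\text{while}\quad|\tilde Y|\geq(1-2\e)|Y_0|.
\]
As $\lambda\to+\infty$, the norms of $\eta$ and $e^{-\gamma\lambda r}$ in $L^2(0,\ell)$ are both asymptotic to $(2\gamma\lambda)^{-1/2}$, and $e^{-\gamma\lambda\ell}$ is negligible. By \eqref{nograd},
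\[
\limsup_{\lambda\to+\infty}\frac{\nu(z)}\lambda\leq\frac{\sqrt{1-\gamma^2}+4\e}{1-2\e}.
\]
We conclude by letting $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
For $\mu>0$, the unitary map $(u,v)\mapsto(\mu^{-1/2}u(\mu\,\cdot),\mu^{1/2}v(\mu\,\cdot))$ preserves the domain and shows that $\Wc_a$ is equivalent to $\mu\Wc_a$. So on $\C_+$ the quantity $\Re z\nr{R_a(z)}$ is invariant under $z\mapsto\mu z$. By Theorem~\ref{th:norm} it is equal to $\kappa(\alpha\delta)$. For $z\in\C_-$ we replace $(\alpha,z)$ by $(-\alpha,-z)$.
\end{proof}

\section{Critical couplings}\label{Sec.couplings}

In this section we prove Theorem~\ref{th:couplings}. Let $a=\sum_x\alpha_x\delta_x$ and let $N_x$ be the number of leads at $x$. For $z\in\C_+$ we put $w_e=e^{-z\ell_e}$. A function of $H^1(\G)$ that solves $v''=z^2v$ on each edge is determined by its values $\xi\in\C^V$ at the vertices, and these are arbitrary. It lies in $\ker Q_a(z)$ if and only if
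\begin{equation}\label{system}
(N_x-\alpha_x)\xi_x+\sum_{e=xy}\frac{(1+w_e^2)\xi_x-2w_e\xi_y}{1-w_e^2}=0,\qquad x\in V,
\end{equation}
where the sum runs over the bounded edges at $x$. We write this system as $M(w,\alpha)\xi=0$. The matrix $M$ is symmetric, and
\begin{multline}\label{quad}
\xi^TM\xi=\sum_{x\in V}(N_x-\alpha_x)\xi_x^2\\
+\frac12\sum_{e=xy\in E}\Big(\frac{1-w_e}{1+w_e}(\xi_x+\xi_y)^2+\frac{1+w_e}{1-w_e}(\xi_x-\xi_y)^2\Big).
\end{multline}
Each square is a form of rank one, so $\det M$ is affine in each of their coefficients. Hence
\[
P(w,\alpha)=\det M(w,\alpha)\prod_{e\in E}(1-w_e^2)=\sum_{k\in\{0,1,2\}^E}P_k(\alpha)\,w^k,
\]
where the polynomials $P_k$ have rational coefficients and degree at most one in each $\alpha_x$. Distinct exponentials are linearly independent. So, for any lengths, $\alpha$ is critical if and only if
\begin{equation}\label{criterion}
\sum_{k\,:\,\sum_ek_e\ell_e=L}P_k(\alpha)=0\qquad\text{for every }L\geq0.
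\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:couplings}]
\stepp We first show that the set $\mathcal Z$ of critical couplings is bounded. Otherwise, there are a non-empty set $V_\infty\subset V$ and a sequence in $\mathcal Z$ along which $|\alpha_x|\to\infty$ for $x\in V_\infty$, while the other entries converge. Divide $\det M=0$ by $\prod_{x\in V_\infty}\alpha_x$ and pass to the limit. We find that, for the limiting entries, the principal minor of $M$ indexed by $V\setminus V_\infty$ vanishes for all $z\in\C_+$. This is absurd if $V_\infty=V$, the empty minor being $1$. In the other cases, note that as $z\to0^+$ the matrix $zM$ tends to that of the form $\sum_{e=xy}(\xi_x-\xi_y)^2/\ell_e$. Since $\G$ is connected, the proper principal submatrices of the latter are positive definite. This is again a contradiction.

By \eqref{criterion}, $\mathcal Z$ is an algebraic subset of $\C^n$ defined over $\mathbb Q$. Being bounded, it is finite, and so its points have algebraic coordinates.

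To count them, we choose successively $n$ linear combinations of the polynomials in \eqref{criterion}. We require that each one not vanish identically on any positive-dimensional component of the zero set of the previous ones. This is possible because $\mathcal Z$ is finite. The common zero set is then finite and contains $\mathcal Z$. By the multihomogeneous B\'ezout theorem \cite{MS}, $n$ polynomials of degree at most one in each of $n$ variables have at most $n!$ isolated common zeros. This proves (i). The same count appears in the additive inverse eigenvalue problem \cite{Fr}.

\stepp Assume that the lengths are non-resonant and that $\alpha$ is critical. Each sum in \eqref{criterion} has at most one term, so $P(\cdot,\alpha)=0$ as a polynomial. We now treat the $w_e$ as independent variables. There is a vector $\xi\neq0$, with entries in the field $\C(w)$ of rational functions, such that $M\xi=0$. As in Hadamard's formula for edge lengths \cite{Fl}, we differentiate with respect to $w_e$ and multiply by $\xi^T$. For $e=xy$, the symmetry of $M$ and \eqref{quad} give
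\[
0=\xi^T(\partial_{w_e}M)\xi=\frac{(\xi_x-\xi_y)^2}{(1-w_e)^2}-\frac{(\xi_x+\xi_y)^2}{(1+w_e)^2}=\frac{4(\xi_x-w_e\xi_y)(w_e\xi_x-\xi_y)}{(1-w_e^2)^2}.
\]
One of the two factors is zero in $\C(w)$. So every bounded edge can be oriented, from $x$ to $y$ say, in such a way that
\begin{equation}\label{transport}
\xi_y=w_e\xi_x.
\end{equation}
By connectedness, no entry of $\xi$ is zero. A cycle would give a relation $\prod w_e^{\pm1}=1$ between independent variables, so $\G$ is a tree. Under \eqref{transport}, the edge $e$ contributes $\xi_x$ to the equation \eqref{system} at $x$, and $-\xi_y$ to the equation at $y$. So \eqref{system} is exactly \eqref{orient}.

Conversely, on an oriented tree \eqref{transport} has a non-zero solution for every $z\in\C_+$. It solves \eqref{system} when \eqref{orient} holds. A tree has $n-1$ bounded edges, and removing its leaves one at a time shows that \eqref{orient} determines the orientation. This proves (ii).

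\stepp For the damping on $\R$ given in (iii), with $w=e^{-z}$, the system \eqref{system} reads
\begin{align*}
(1+2w^2)\xi_0&=3w\xi_1,&2\xi_1&=w(\xi_0+\xi_2),\\
2w\xi_2&=\xi_1+\xi_3,&(2+w^2)\xi_3&=3w\xi_2.
\end{align*}
It is solved for all $w$ by $\xi=(3w^2,\,w+2w^3,\,2+w^2,\,3w)$.

For the second example, take four vertices $0,1,2,3$ and edges of length one: two edges $01$, one edge $12$, two edges $23$ and one edge $03$. Attach three leads at the vertex $3$, and let $a=3\delta_0$. The system is
\begin{align*}
3w\xi_0&=2\xi_1+\xi_3,&3(1+w^2)\xi_1&=2w(2\xi_0+\xi_2),\\
3(1+w^2)\xi_2&=2w(\xi_1+2\xi_3),&3\xi_3&=w(\xi_0+2\xi_2).
\end{align*}
It is solved by $\xi=(3+w^2,\,4w,\,4w^2,\,w+3w^3)$. The vertex $1$ has odd degree and zero coupling, so \eqref{orient} holds for no orientation.
\end{proof}

\section{Damped wave equation}\label{Sec.evolution}

It remains to prove Theorem~\ref{th:evolution}. The proof of generation follows the idea of Kato's smooth perturbations \cite{Ka} and of admissible feedback \cite{We}. The proof of uniqueness adapts Lyubich's use of the truncated Laplace transform \cite{Ly}.

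\begin{proof}[Proof of Theorem~\ref{th:evolution}]
\stepp If $\Wc_a$ generates a $C_0$-semigroup, then $\lambda\nr{R_a(\lambda)}$ stays bounded as $\lambda\to+\infty$. By Theorem~\ref{th:norm}, $\kappa(a)$ is finite, that is, $a(\{x\})\neq\deg x$ for all $x$.

Conversely, this condition makes $1-K_\infty$ invertible. So there is $\omega\geq1$ such that $(1-K(z))^{-1}$ exists and is uniformly bounded for $\Re z\geq\omega$. For $F,\tilde F\in\HH$, \eqref{resolvent} and \eqref{dual} give
\[
\Psi(z):=\big[(R_a(z)-R_0(z))F,\tilde F\big]=\int\big((1-K(z))^{-1}C(z)F\big)\big(C(z)\tilde F\big)\,da.
\]
We integrate the bound of Lemma~\ref{lem:green}(iii) with respect to $|a|$ and use the Cauchy--Schwarz inequality. This yields, for some constant $c_1$,
\[
\sup_{\lambda\geq\omega}\int_\R|\Psi(\lambda+is)|\,ds\leq2\pi c_1\nr F\|\tilde F\|.
\]
So $\Psi$ belongs to the Hardy space of exponent one on $\{\Re z>\omega\}$, and it is the Cauchy integral of its boundary values. Hence, for $\lambda>\omega$ and $k\geq1$,
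\[
|\Psi^{(k-1)}(\lambda)|\leq c_1(k-1)!\,(\lambda-\omega)^{-k}\nr F\|\tilde F\|.
\]
Since $R_a^{(k-1)}=(-1)^{k-1}(k-1)!\,R_a^k$, we get $\nr{R_a(\lambda)^k}\leq(1+c_1)(\lambda-\omega)^{-k}$. The Hille--Yosida theorem gives (i).

\stepp For (ii), we choose $\omega\geq1$ so that Lemma~\ref{lem:fredholm} applies on $\Omega=\{\Re z>\omega\}$ with $K_*=K_\infty$.

If $a$ is critical, then $\Phi=Bh$ is bounded and holomorphic on $\Omega$, is not identically zero, and satisfies $\Wc_a\Phi(z)=z\Phi(z)$. Set
\[
U(t)=\frac1{2\pi i}\int_{\Re z=\omega+1}e^{zt}z^{-3}\Phi(z)\,dz,\qquad t\in\R.
\]
Then $U$ is of class $C^1$, and $U'=\Wc_aU$ because $\Wc_a$ is closed. Moving the contour to the right shows that $U(t)=0$ for $t\leq0$. By injectivity of the Fourier transform, $U$ is not identically zero.

\stepp Assume that $a$ is not critical, and let $U$ be a solution on $\R_+$ with $U(0)=0$. By Lemma~\ref{lem:fredholm} and \eqref{resolvent}, $D(z)R_a(z)$ extends to a bounded holomorphic function $\mathcal R(z)$ on $\Omega$. For $\tau>0$, put $\hat U_\tau(z)=\int_0^\tau e^{-zt}U(t)\,dt$. Integration by parts gives $(z-\Wc_a)\hat U_\tau(z)=-e^{-z\tau}U(\tau)$, so
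\[
z^{-2}D(z)\hat U_\tau(z)=-e^{-z\tau}z^{-2}\mathcal R(z)U(\tau),\qquad z\in\Omega.
\]
The function $z^{-2}D(z)$ is the Laplace transform of a continuous function $\theta\not\equiv0$ on $\R_+$. The right-hand side is the Laplace transform of a continuous function that vanishes on $[0,\tau]$. So $\theta*U=0$ on $[0,\tau]$, and therefore on $\R_+$, since $\tau$ is arbitrary. By Titchmarsh's theorem \cite{Ti}, the convolution of two continuous functions on $\R_+$ vanishes identically only if one of them does. Applying this to $\theta$ and $t\mapsto[U(t),F]$ for each $F\in\HH$, we obtain $U=0$.
\end{proof}

\end{document}
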